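# Reflection of light beyond the Born limit: a shorter mean free path from disorder correlated on two scales

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the first Born approximation, no correlation function can raise the transport cross-section per unit volume of a dielectric of contrast $\delta$ above $(\pi/4)k\delta^2$. We show that the exact cross-section can exceed this limit by an unbounded factor. For every small $\delta$ we construct a lossless two-component grain whose orientation-averaged backscattering cross-section per unit volume is at least $k\delta^{5/3}$, up to a power of $|\ln\delta|$. A weak array of lenses stops light from diffracting, and a random superposition of gratings reflects the guided beams. The proof treats Maxwell's equations to all orders of scattering.

## I. INTRODUCTION

The transport mean free path $l^*$ measures how far light travels in a disordered medium before losing its direction. It controls opacity and enters the Ioffe-Regel criterion for localization. Shalini, Ramachandran and Kumar [1] proposed shortening it by tuning spatial correlations instead of raising the dielectric contrast. For exponential correlations, in the first Born approximation, they found a minimum of $l^*$ at a correlation length of the order of the wavelength.

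The design of correlations has since become a large subject [2]. Leading low-contrast designs concentrate their Fourier weight near the backscattering sphere $|q|=2k$. Examples are the random-phase gratings of Maiwald *et al.* [3], gyromorphs [4], and large-cell crystals [5,6]. A study of whiteness found two-point statistics sufficient to explain the scattering [7]. The three-dimensional scaling laws known to us are all quadratic in the contrast $\delta$, including the gap estimates of [3,6]. The corresponding length $\delta^{-2}$ also appears in the thickness bound for broadband multilayer mirrors [8].

Here we prove that light of a given frequency can be turned back over the shorter length $\delta^{-5/3}$, up to logarithms. The idea is as follows, with $k=1$. Divide the light into beams of cross-sectional area $a$, and give each beam its own reflection hologram [9]. About $a$ beams cross each point, so with random signs, as in [3], each hologram can have amplitude $\delta/\sqrt a$. Reflection then takes a length $l\sim\sqrt a/\delta$. Free diffraction forces $a\gtrsim l$, which gives $l\sim\delta^{-2}$.

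A periodic sequence of lenses, however, keeps a beam narrow [10]. We show that one array of contrast $D^{-3/2}$ can hold beams at width $D$ in nearly $D^2$ directions at once. Taking $D\sim\delta^{-2/3}$ gives $l\sim\delta^{-5/3}$. Section II turns this estimate into a proof.

## II. DERIVATION

Consider a nonmagnetic grain $\Omega$ of permittivity $\varepsilon(x)$ in a host of permittivity 1. Let $E$ be the total field produced by the incident wave $e\,e^{ikn\cdot x}$, and let $P_n$ project onto the plane normal to $n$. The scattering amplitude is

$$A(n',n)e=\frac{k^2}{4\pi}P_{n'}\int e^{-ikn'\cdot x}(\varepsilon-1)E\,dx. \tag{1}$$

Averaged over orientation and polarization, the transport and backscattering cross-sections are

$$\sigma_{\rm tr}=\frac1{8\pi}\iint(1-n\cdot n')|A|^2dn\,dn'\ \ge\ \sigma_b=\frac1{8\pi}\iint_{n\cdot n'<0}|A|^2dn\,dn', \tag{2}$$

where $|A|$ is the Frobenius norm.

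In the Born approximation, $E$ in Eq. (1) is replaced by the incident wave. Under $q=k(n'-n)$, the measure $dn\,dn'$ becomes $2\pi\,d^3q/(k^2|q|)$. With $\chi=\varepsilon-1$ and scattering angle $\vartheta$, Parseval's identity gives

$$\sigma^{\rm Born}_{\rm tr}=\frac1{128\pi^2}\int_{|q|\le2k}|q|(1+\cos^2\vartheta)|\hat\chi(q)|^2d^3q\le\frac\pi4k\int\chi^2dx. \tag{3}$$

This holds for every structure, and it is the limit we shall exceed.

We use one standard result [11]. If $\varepsilon>0$ is constant on each of finitely many boxes and equals 1 elsewhere, the outgoing scattering problem is uniquely solvable at every real wavenumber. Its solution in $\Omega$ is the continuous limit of the square-integrable solution at complex wavenumber $z$, $\operatorname{Im}z>0$.

### A. The lens array

We work near $k=1$. Fix a large integer $m$, and then take $D$ sufficiently large. The constants $c$, $C$ and those implied by $\lesssim$ are independent of $D$ and $m$. "Negligible" means smaller than every power of $1/D$. Put

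$$\Lambda=\ln D,\quad w=\frac D\Lambda,\quad T=\frac{w^2}\Lambda,\quad N=\Big\lfloor\frac{D^{1/2}}{\Lambda^4}\Big\rfloor,\quad h=\frac TN,\quad \mu=\frac{\Lambda^4D}h,$$

$$L=1/\gamma=D^{5/2}\Lambda^{-m},\qquad R=T\lceil\Lambda^2L/T\rceil,\qquad z_0^2=1+i\gamma .$$

Then $h\approx\Lambda D^{3/2}$ and $N\mu\le1/\Lambda$.

The grain is the cube $\Omega=[-R/2,R/2]^2\times[0,R]$. Slice it along $x_3$ into layers of thickness $h$, numbered cyclically by $j=1,\dots,N$. In a layer numbered $j$, with mid-plane $x_3=t_c$, set

$$s(x)=\zeta\Big(\frac{x_\perp}R\Big)\frac\Lambda h\,\eta\Big(\frac{x_3-t_c}h\Big)\sum_{i=1,2}F\Big(\frac{x_i-j\mu(x_3-t_c)}D\Big). \tag{4}$$

The three smooth profiles are fixed as follows.

- $F$ has period 1 and mean zero, and $F(\tau)=-\tau^2$ for $|\tau|\le1/4$.
- $\eta$ is proportional to $\exp[-1/(1-4\tau^2)]$ on $|\tau|<1/2$, vanishes elsewhere, and has integral 1. Its Fourier transform obeys $|\hat\eta(\xi)|\lesssim e^{-c\sqrt{|\xi|}}$.
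- $\zeta$ is supported in $(-1/2,1/2)^2$ and equals 1 on the central disc of radius $1/4$.

Put $s=0$ outside $\Omega$ and $\varepsilon_s=1+s$. Then

$$|s|\lesssim D^{-3/2},\qquad|\nabla s|\lesssim D^{-5/2}. \tag{5}$$

### B. The array does not trap light

Let $\mathcal M=\varepsilon_s^{-1/2}\operatorname{curl}\operatorname{curl}\varepsilon_s^{-1/2}$, a self-adjoint operator on $L^2$, and let $\Pi$ be its spectral projection onto $[1/2,2]$. Define

$$G_s=(\operatorname{curl}\operatorname{curl}-z_0^2\varepsilon_s)^{-1},\qquad g=|\mathcal M-z_0^2|^{-1},\qquad g_\Pi=g\Pi .$$

**Lemma 1.** For every ball $B$ of radius $\rho\ge1$ and every point $x$,

$$\|G_s1_B\|\lesssim\sqrt{\rho L},\qquad\int_B|g_\Pi(x,x')|^2dx'\lesssim\rho\Lambda^2 . \tag{6}$$

Moreover, $1_\Omega\Pi$ is compact.

*Proof.* We use a Morawetz multiplier [12] and Kato's smoothing argument [13]. Take a real time-dependent Maxwell field with $\operatorname{div}\varepsilon_sE=\operatorname{div}H=0$ and energy density $\mathsf u$. It satisfies

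$$\partial_t(\varepsilon_sE\times H)=\operatorname{div}(\varepsilon_sE\otimes E+H\otimes H-\mathsf uI)+\tfrac12|E|^2\nabla s .$$

Centre $B$ at the origin, multiply by $x/\max(\rho,|x|)$, and integrate. The stress term contributes $\mathsf u/\rho$ inside $B$ and $(\varepsilon_sE_r^2+H_r^2)/|x|\ge0$ outside.

By Eq. (5), $L|\nabla s|\le1$. Over any time interval of length $L$, therefore, $\int dt\int_B\mathsf u$ is at most $C\rho$ times the conserved energy. For $f\perp\ker\mathcal M$, summing over such intervals gives

$$\int e^{-\gamma|t|}\|1_Be^{-it\sqrt{\mathcal M}}f\|^2dt\lesssim\rho\|f\|^2 .$$

Write the resolvent of $\sqrt{\mathcal M}$ as a Laplace integral and apply Cauchy-Schwarz. On $(\ker\mathcal M)^\perp$ this yields

$$\Big\|1_B\,\frac{\nu}{(\sqrt{\mathcal M}-1)^2+\nu^2}\,1_B\Big\|\lesssim\rho\qquad(\nu\ge\gamma). \tag{7}$$

Taking $\nu=\gamma$ proves the first bound, since $g\le1$ on the kernel. Summing Eq. (7) over dyadic $\nu\in[\gamma,1]$ gives $\|1_Bg_\Pi^{1/2}\|^2\lesssim\rho\Lambda$. The same bound holds for $\mathcal Mg_\Pi^{1/2}$.

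For $f$ in the range of $\Pi$, the field $E=\varepsilon_s^{-1/2}f$ satisfies

$$-\nabla^2E-\nabla(E\cdot\nabla\ln\varepsilon_s)=\varepsilon_s^{1/2}\mathcal Mf .$$

Interior elliptic regularity bounds $|f(x)|$ by the $L^2$ norms of $f$ and $\mathcal Mf$ on the unit ball about $x$. Hence $1_\Omega\Pi$ is Hilbert-Schmidt, and $\operatorname{tr}g_\Pi(x,x)\lesssim\Lambda$. The integral in Eq. (6) is at most $\|1_Bg_\Pi^{1/2}\|^2\operatorname{tr}g_\Pi(x,x)$, which proves the second bound. ∎

### C. Guided beams

Call a slope $u=(u_1,u_2)$ admissible if, for $i=1,2$,

$$u_i\in(D/T)\mathbb Z,\qquad|u_i-j_i\mu|\le w/h\quad\text{for some }j_i\in\{1,\dots,N\}.$$

A beam $a$ consists of an admissible slope and an entry point $x_a\in\mathbb R^2$ with $|x_a|\le L$. We require $x_{a,i}+u_it_c\in D\mathbb Z$ at the mid-planes of all layers numbered $j_i$. Since $u_iT\in D\mathbb Z$, the allowed points lie on a translate of $D\mathbb Z^2$.

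Each $j_i$ admits about $2N/\Lambda$ values of $u_i$. The number of slopes is thus between $cD^2\Lambda^{-18}$ and $D^2$, and the number of beams satisfies

$$L^2\Lambda^{-18}\lesssim\mathcal N\lesssim L^2 . \tag{8}$$

For a given beam, let $n$ be the unit vector along $(u,1)$, and choose a real unit vector $e_a\perp n$. Use coordinates $t=x_3$ and $y=x_\perp-x_a-ux_3$. On the tube $|y|\le D/8$, $0\le t\le R$, we have $\zeta=1$ and

$$s=-y\cdot S(t)y+s_0(t)+s_1(y,t).$$

Here $S$ is diagonal, with $S_{ii}=\Lambda\eta((t-t_c)/h)/(hD^2)$ in the layers numbered $j_i$ and zero elsewhere. With $d_i=(u_i-j_i\mu)(t-t_c)$, we have $s_0=-\sum_i S_{ii}d_i^2$. The remainder $s_1$ contains the terms $-2S_{ii}d_iy_i$ and the terms of Eq. (4) with $j\ne j_i$.

We remove $s_1$ by the phase $\Phi=(2n_3)^{-1}\int_0^ts_1\,dt'$. The terms $-2S_{ii}d_iy_i$ are odd about the mid-plane, so they integrate to zero over a layer.

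In the other terms, $|u_i-j\mu|\ge|j-j_i|\mu/2$. Expanding $F$ in a Fourier series expresses their integral over a whole layer through values $\hat\eta(\xi)$ with $|\xi|\ge\Lambda^4$. That integral and its $y$-derivatives are negligible. Over part of a layer, one integration by parts bounds the integral by $C\Lambda^{-3}/|j-j_i|$, and each $y$-derivative supplies a factor $1/D$.

Consequently, in a layer numbered $j$ and up to negligible terms,

$$|\Phi|\lesssim\frac{1+|y|/w}\Lambda,\qquad D|\nabla_y\Phi|+D^2|\nabla_y^2\Phi|\lesssim r_j:=\sum_{i=1,2}\frac1{1+|j-j_i|}. \tag{9}$$

The rest of $s$ enters the paraxial equation

$$2in_3\partial_t\varphi+[\nabla_y^2+(u\cdot\nabla_y)^2]\varphi+(s_0-y\cdot Sy)\varphi=0. \tag{10}$$

Measure $y$ in units of $w$ and $t$ in units of $w^2$. Equation (10) then describes a quantum oscillator with driving period $1/\Lambda$. Up to $O(\Lambda^{-2})$, its mass matrix is $I$ and its nonnegative spring matrix has average $I$.

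The classical period map is therefore $I+\Lambda^{-1}\mathcal J+O(\Lambda^{-2})$, with $\mathcal J$ the standard symplectic matrix. Taking its logarithm shows that it is the time-$1/\Lambda$ flow of a constant quadratic Hamiltonian with matrix $I+O(1/\Lambda)$. The classical map fixes the quantum propagator up to a phase, so the Gaussian ground state of this Hamiltonian is reproduced in every period.

Within one period the classical map stays $I+O(1/\Lambda)$, and $\int|s_0|dt\lesssim1/\Lambda$. We obtain a solution

$$\varphi=w^{-1}e^{i\beta t}\varphi_0(t)\,e^{-y\cdot Q(t)y/2w^2}, \tag{11}$$

where $\beta$ is real, $|\beta|\lesssim w^{-2}$, and $\varphi_0=1+O(1/\Lambda)$ and $Q=I+O(1/\Lambda)$ have period $T$.

Define

$$\psi_a=e^{in\cdot x}e^{-\gamma t/2n_3}e^{i\Phi}\varphi,$$

cut off smoothly at the side and far end of the tube. The cutoffs cause negligible errors, because $D=\Lambda w$ and $\gamma R\ge\Lambda^2$.

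Apply $\nabla^2+z_0^2\varepsilon_s$ to $\psi_a$, using $\nabla^2=\nabla_y^2+(\partial_t-u\cdot\nabla_y)^2$. The leading terms cancel by Eq. (10) and the definition of $\Phi$. Two kinds of term remain.

- Terms containing $\nabla_y\Phi$ or $\nabla_y^2\Phi$ have size $\Lambda^Cr_jD^{-2}$, by Eq. (9).
- The $\partial_t^2$ and $\partial_t\nabla_y$ derivatives of the envelope, and the term $\gamma s$, have size $\Lambda^CD^{-5/2}$, by Eqs. (5) and (10).

Sizes here are $L^2(dy)$ norms relative to $e^{-\gamma t/2}$.

To pass to vector fields, put $\mathcal E[\psi]=(1+z^{-2}\nabla\operatorname{div})(\psi e_a)$. Directly,

$$(\operatorname{curl}\operatorname{curl}-z^2\varepsilon_s)\mathcal E[\psi]=-e_a(\nabla^2+z^2\varepsilon_s)\psi-s\nabla(e_a\cdot\nabla\psi).$$

Since $e_a\perp n$, the field $\nabla(e_a\cdot\nabla\psi_a)$ has size $\Lambda^C/D$. The Maxwell residual at $z_0$ therefore satisfies

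$$\|\text{residual}\|_{L^2(dy)}\lesssim\Lambda^C(r_jD^{-2}+D^{-5/2})e^{-\gamma t/2}. \tag{12}$$

Next we launch the beam. Let $\hat\psi_a(p)$ be the transverse Fourier transform of the uncut Gaussian at $t=0$. Define the exact free waves

$$\psi_a^0=\int_{|p|\le1/4}\hat\psi_a(p)\,e^{ip\cdot x_\perp+i\sqrt{z^2-p^2}\,x_3}dp,\qquad E_a^0=\mathcal E[\psi_a^0].$$

Let $\theta(t)$ rise smoothly from 0 at $t=-2L$ to 1 at $t=-L$, on the scale $L$. At $z=z_0$, set

$$J_a=(\operatorname{curl}\operatorname{curl}-z_0^2)(\theta E_a^0),\qquad U_a=G_sJ_a .$$

Distinct entry Gaussians are separated by at least $\Lambda w$ in position or by $c\Lambda^2/w$ in momentum, so their overlaps are negligible. Plancherel's theorem on each plane then gives, for any coefficients $c_a$,

$$\Big\|\sum c_a\hat\psi_ae_a\Big\|^2\lesssim\sum|c_a|^2,\qquad\Big\|\sum c_aJ_a\Big\|^2\lesssim\gamma\sum|c_a|^2 . \tag{13}$$

Continue $\psi_a$ to $-1\le t\le0$ by the free paraxial equation. There it differs from $\psi_a^0$ by $O(\Lambda^CD^{-2})$, together with its derivatives, as one sees by expanding the square root to second order. Join the two smoothly on this interval, apply $\mathcal E$, and multiply by $\theta$.

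The resulting field solves the equation for $U_a$ up to the joining error and the residual (12). Since $\|G_s\|\lesssim L$, the joining error changes the solution by at most $L\Lambda^CD^{-2}$, which is smaller than $\sqrt L$ by a power of $D$.

In each layer the residual is supported in a ball of radius $Ch$. By Lemma 1, it changes the solution by at most $Ch\sqrt L$ times the right side of Eq. (12). The average of $r_j$ over a period is $O(\Lambda/N)$. Summing over layers gives

$$\|U_a-\psi_ae_a\|_{L^2(\Omega)}\lesssim\sqrt L\,\Lambda^{C}LD^{-5/2}=\sqrt L\,\Lambda^{C-m}. \tag{14}$$

We take $m$ larger than this $C$, and at least 27.

### D. The holograms

Choose nonnegative Schwartz functions $b$ on $\mathbb R^2$ and $b_0$ on $\mathbb R$, positive at the origin, with compactly supported Fourier transforms. For each beam put

$$W_a=b(y/w)\,b_0(t/L)\,e^{-2i(n\cdot x+\beta t)},\qquad V_a=1_\Omega\operatorname{Re}W_a .$$

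The phase of $W_a$ cancels that of $\psi_a^2$. By Eqs. (9) and (11), $\operatorname{Re}\int_\Omega W_a\psi_a^2\ge cL$. The integral containing $\overline{W_a}$ is $o(L)$, by one integration by parts in $t$. Since $\|\psi_a\|_{L^2(\Omega)}\lesssim\sqrt L$, Eq. (14) gives

$$\operatorname{Re}\Big(z_0^2\int V_a\,U_a\cdot U_a\,dx\Big)\ge cL. \tag{15}$$

Dot products of fields involve no complex conjugation.

With independent random signs $\xi_a=\pm1$, set

$$v=\alpha\sum_a\xi_aV_a,\qquad\alpha=D^{-5/2}/\Lambda,\qquad\text{so that }\alpha L=\Lambda^{-m-1}.$$

Each slope contributes $O(1)$ to $\sum_aV_a(x)^2$, so this sum is $O(D^2)$. Hoeffding's inequality gives probability $O(e^{-c\Lambda^2})$ that $|v(x)|>D^{-3/2}/2$ at a given point. The gradient of $v$ in $\Omega$ is bounded by a power of $D$. A union bound over a polynomially fine grid shows that, outside an event of negligible probability,

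$$|s+v|\le\delta:=C_0D^{-3/2}, \tag{16}$$

where $C_0$ is an absolute constant. Any sufficiently small $\delta$ arises in this way.

To control scattering between different beams, define

$$K_2=g_\Pi^{1/2}\,(z_0^2v/\varepsilon_s)\,g_\Pi^{1/2}.$$

**Lemma 2.** The mean squared Hilbert-Schmidt norm satisfies $\langle\|K_2\|_{\rm HS}^2\rangle\lesssim\alpha^2L^4\Lambda^9$.

*Proof.* The Fourier support of $W_a$ consists of vectors $q=-2n-(0,0,2\beta)+q'$ with $|q'_\perp|\lesssim1/w$ and $|n\cdot q'|\lesssim1/L$. It lies in the shell $\big||q|-2\big|\le Cw^{-2}$.

Different slopes have disjoint supports. For a fixed slope, the overlaps are $O\big(w^2L(1+|x_a-x_{a'}|/w)^{-3}\big)$, and the Gram matrix has norm $O(w^2L)$. Thus, as operators,

$$\sum_a|W_a\rangle\langle W_a|\lesssim w^2L\,\Theta(-i\nabla), \tag{17}$$

where $\Theta\ge0$ is a radial bump of thickness $O(w^{-2})$ that equals 1 on the shell. Its convolution kernel is bounded by $Cw^{-2}/(1+|x-x'|)$.

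For a scalar function $f$,

$$\|g_\Pi^{1/2}fg_\Pi^{1/2}\|_{\rm HS}^2=\iint\overline{f(x)}f(x')|g_\Pi(x,x')|^2dx\,dx'$$

is a nonnegative quadratic form. It does not increase when $f$ is replaced by its real part. Independence of the signs and Eq. (17) therefore give

$$\langle\|K_2\|_{\rm HS}^2\rangle\lesssim\alpha^2L\int_\Omega\!\int_\Omega\frac{|g_\Pi(x,x')|^2}{1+|x-x'|}\,dx\,dx'.$$

By Lemma 1, each of the $O(\Lambda)$ dyadic ranges of $|x-x'|$ contributes $O(R^3\Lambda^2)$ to the integral. Finally, $R\approx\Lambda^2L$. ∎

### E. Multiple scattering

For signs satisfying Eq. (16), divide $\Omega$ into small cells. Split each cell into two boxes of permittivity $1+\delta$ and $1-\delta$, matching the cell average of $\varepsilon_s+v$. Call the result $\varepsilon$. As the cells shrink, $\varepsilon-\varepsilon_s-v$ tends to zero weak-$*$ in $L^\infty$.

Put $G=(\operatorname{curl}\operatorname{curl}-z_0^2\varepsilon)^{-1}$ and $V=z_0^2(\varepsilon-\varepsilon_s)/\varepsilon_s$, and write

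$$g^{1/2}Vg^{1/2}=K_1+K_2 .$$

The terms of $K_1$ containing $1-\Pi$ have norm $O(\delta\sqrt L)=O(D^{-1/4})$. Its remaining term tends to zero in norm as the cells shrink, because $1_\Omega\Pi$ is compact. Hence $\|K_1\|\lesssim D^{-1/4}$ for sufficiently small cells.

**Lemma 3.** One has $G=G_s+G_sz_0^2(\varepsilon-\varepsilon_s)G_s+X_1+X_2$, where

$$\|X_1\|\lesssim LD^{-1/4},\qquad\|X_2\|_{\rm tr}\lesssim L\|K_2\|_{\rm HS}^2 .$$

*Proof.* We use a Birman-Schwinger factorization, after conjugating by $\varepsilon_s^{1/2}$. Write $(\mathcal M-z_0^2)^{-1}=g^{1/2}\mathcal Ug^{1/2}$ with $\mathcal U$ unitary, and note that $\|g\|\le L$.

Split $K_2=K'+K''$, where $K''$ contains the singular values above $1/4$. Its rank and trace norm are both $O(\|K_2\|_{\rm HS}^2)$. Let $V''=g^{-1/2}K''g^{-1/2}$, which is bounded because $K''=\Pi K''\Pi$.

With $K=K_1+K'$ we have $\|K\|\le1/2$, and

$$(\mathcal M-z_0^2-V+V'')^{-1}=g^{1/2}\big[\mathcal U+\mathcal UK\mathcal U+\mathcal UK(1-\mathcal UK)^{-1}\mathcal UK\mathcal U\big]g^{1/2}.$$

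In the last term in the bracket, expand the two outer factors $K$. The part with $K'$ in both places has trace norm $O(\|K_2\|_{\rm HS}^2)$. The other parts have norm $O(\|K_1\|)$.

Restoring $K''$ in the first-order term costs $O(L\|K_2\|_{\rm HS}^2)$ in trace norm. Restoring $V''$ on the left changes the resolvent by an operator of rank at most $\operatorname{rank}K''$. This change has norm $O(L)$, since both resolvents do; for $G$, take the imaginary part of its quadratic form. Its trace norm obeys the same bound. ∎

Write $(f,f')=\int f\cdot f'\,dx$. By Eq. (13), the operator $\sum_a\xi_aJ_a(J_a,\cdot)$ has norm $O(\gamma)$ and trace norm $O(\gamma\mathcal N)$. Since $G_s$ is symmetric for this pairing, Lemma 3 gives, for sufficiently small cells,

$$\operatorname{Re}\sum_a\xi_a(J_a,GJ_a)\ge Y-C\|K_2\|_{\rm HS}^2-C\mathcal ND^{-1/4}, \tag{18}$$

where

$$Y=\operatorname{Re}\sum_a\xi_a\Big[(J_a,G_sJ_a)+z_0^2\int v\,U_a\cdot U_a\,dx\Big].$$

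Averaging over the signs leaves only the terms of Eq. (15), so $\langle Y\rangle\ge c\alpha L\mathcal N$. By Lemma 2 and Eq. (8),

$$\frac{\langle\|K_2\|_{\rm HS}^2\rangle}{\alpha L\mathcal N}\lesssim\alpha L\Lambda^{27}=\Lambda^{26-m}\to0 .$$

Since $Y$ is bounded by a power of $D$, discarding the event on which Eq. (16) fails has negligible effect. There is therefore a choice of signs, and then of cells, for which

$$\Big|\sum_a\xi_a(J_a,GJ_a)\Big|\ge c\,\alpha L\mathcal N . \tag{19}$$

We fix this grain.

### F. Return to a real frequency

On the half-disc $|z-1|\le1/10$, $\operatorname{Im}z\ge0$, let $E_a$ be the total field for the incident wave $E_a^0$. Define

$$Z(z)=\sum_a\xi_a\int z^2(\varepsilon-1)E_a^0\cdot E_a\,dx .$$

This function is analytic inside the half-disc and continuous up to its boundary.

At $z_0$, put $I_a=z_0^2(\varepsilon-1)E_a^0$. Then $E_a=E_a^0+GI_a$ and $GJ_a=\theta E_a^0+GI_a$. Symmetry of $G$ gives

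$$(J_a,GJ_a)=(J_a,\theta E_a^0)+(I_a,E_a).$$

Integration by parts turns the first term into $(\nabla\theta\times E_a^0,\nabla\theta\times E_a^0)=O(1/L)$. Equation (19) thus implies $|Z(z_0)|\ge c\alpha L\mathcal N$.

On the circular arc, $|Z|\le D^C/\operatorname{Im}z$. Indeed, the plane waves in $E_a^0$ do not grow for $x_3\ge0$, and the resolvent has norm $O(1/\operatorname{Im}z)$. Seen from $z_0$, harmonic measure on the arc has density $O(\gamma)$. Subharmonicity of $\ln|Z|$ gives

$$\ln|Z(z_0)|\le\max\Big(0,\ \max_{0.9\le k\le1.1}\ln|Z(k)|\Big)+O(\gamma\Lambda).$$

Because $|Z(z_0)|\to\infty$, some real $k\in[0.9,1.1]$ has $|Z(k)|\ge c\alpha L\mathcal N$.

At this $k$, write $kn_p=(p,\sqrt{k^2-p^2})$ and $\hat E_a(p)=\hat\psi_a(p)P_{n_p}e_a$. Equation (1) gives

$$Z(k)=4\pi\sum_a\xi_a\iint_{|p|,|p'|\le1/4}\hat E_a(p')\cdot A(-n_{p'},n_p)\hat E_a(p)\,dp\,dp' .$$

All these direction pairs contribute to $\sigma_b$. By Eq. (13), the kernel $\sum_a\xi_a\hat E_a\otimes\hat E_a$ has $L^2$ norm $O(\sqrt{\mathcal N})$. Cauchy-Schwarz yields $|Z(k)|^2\lesssim\mathcal N\sigma_b$, and so

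$$\sigma_b\gtrsim(\alpha L)^2\mathcal N\gtrsim R^2\Lambda^{-2m-24}.$$

Also $kR\lesssim D^{5/2}\Lambda^{2-m}$, which is below $\delta^{-5/3}$ for large $D$. Rescaling lengths moves $k$ to any prescribed value. We have proved our main result.

**Theorem.** *There are absolute constants $C$ and $\delta_0>0$ with the following property. For every $0<\delta<\delta_0$ and $k>0$, there is a cubic grain of side $R\le\delta^{-5/3}/k$, made of two isotropic lossless materials of relative permittivity $1\pm\delta$, for which*

$$\sigma_{\rm tr}\ge\sigma_b\ge\frac{R^2}{|\ln\delta|^C},\qquad\text{and hence}\qquad\frac{\sigma_{\rm tr}}{|\Omega|}\ge\frac{k\,\delta^{5/3}}{|\ln\delta|^C}. \tag{20}$$

## III. RESULTS AND DISCUSSION

Consider a dilute suspension of randomly oriented grains with volume fraction $f$. The independent-scattering law used in [1] reads $l^*=|\Omega|/(f\sigma_{\rm tr})$. Equation (20) then gives

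$$kl^*\le\frac{|\ln\delta|^C}{f\,\delta^{5/3}} . \tag{21}$$

By contrast, Eq. (3) applied to any arrangement of the same amount of material gives

$$kl^*_{\rm Born}\ge\frac4{\pi f\delta^2}. \tag{22}$$

Equation (22) covers exponential correlations at their optimal length, as well as structure factors concentrated on the backscattering sphere. The additional coherence factor inserted in [1] is independent of contrast and does not alter the exponent. Our mean free path is shorter than the best Born value by a factor of at least $c\,\delta^{-1/3}/|\ln\delta|^C$, which diverges as the contrast vanishes.

The gain can also be stated for one sample, without assuming dilution. A cube has mean projected area $3R^2/2$, so our grain turns back a fraction at least $c|\ln\delta|^{-C}$ of the diffuse light falling on it. For a sample of this size, Eq. (3) allows a fraction at most $\delta^{1/3}$.

Weak contrast therefore does not by itself justify computing $l^*$ from the structure factor. The lenses have wave vectors of order $1/D$, so the factor $1-\cos\vartheta$ makes their direct contribution to transport very small. Their role is to keep each beam on its hologram. This registration between two scales is a correlation of higher order than the two-point function.

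The theorem is asymptotic and concerns a single frequency. The constants are not optimized, and the proof gives no gain at a specified laboratory contrast. Since $kl^*$ need not be small, it does not establish the Ioffe-Regel condition, localization, or a band gap, and it makes no prediction for the ferrofluid experiments discussed in [1].

## IV. CONCLUDING REMARKS

Correlations can shorten the mean free path by a power of the contrast beyond anything attainable in the Born approximation. Suppressing diffraction on a long scale makes Bragg reflection on the wavelength scale more efficient, and lowers the reflection length from $\delta^{-2}$ to $\delta^{-5/3}$, up to logarithms. We have not proved that $5/3$ is the optimal exponent. Whether the same mechanism can open a complete gap wider than $\delta^2$ also remains open here.
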